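\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\begin{document}
\title[Minimal $k$-noids in $\HH\times\R$]{A direct construction of embedded minimal $k$-noids in $\HH\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pyo's theorem that, for each $k\geq2$, $\HH\times\R$ contains a symmetric complete embedded minimal surface of genus zero with $k$ vertical planar ends and total curvature $-4(k-1)\pi$. The conformal structure and the height function are those of the Euclidean Jorge--Meeks $k$-noid. The rest of the surface is determined by one monotone scalar equation, for which the Euclidean $k$-noid provides a barrier.
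\end{abstract}

\maketitle

\section{Introduction}

\noindent The first known complete minimal surfaces of finite total curvature in $\HH\times\R$, the vertical planes and the Scherk graphs over ideal polygons \cite{cr}, are simply connected. Hauswirth and Rosenberg \cite{hr} developed a structure theory for surfaces of finite total curvature and asked for examples with nontrivial topology. Pyo \cite{p} answered with a symmetric embedded surface of genus zero with $k$ vertical planar ends, for every $k\geq2$. Morabito and Rodr\'iguez \cite{mr} independently found a larger family, which includes nonsymmetric surfaces. These examples are called $k$-noids, or horizontal catenoids when $k=2$. See \cite{cmt} and \cite{cir} for later developments.

Both constructions start from a Jenkins--Serrin graph over a domain with ideal vertices. They pass to its conjugate surface \cite{d}, \cite{hst}, locate the boundary curves of the conjugate, and obtain embeddedness from the Krust type theorem of \cite{hst}. In \cite{p} the conformal type, the total curvature and the shape of the ends are then deduced from Huber's theorem and from \cite{hr}.

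Here we prove Pyo's theorem (Theorem \ref{main}) without any of these tools. We fix in advance the punctured sphere and the height function of the Jorge--Meeks $k$-noid of $\R^3$ \cite{jm}. The only unknown is a function $\omega$, where $\tanh\omega$ is the vertical component of the unit normal. It must solve a sinh-Gordon equation, and on the upper half of the surface the maximum principle places it between $0$ and its Euclidean counterpart $-(k-1)\log|z|$. This one inequality gives the total curvature, the planar ends and the simplicity of the curves at height zero. Embeddedness then follows because a connected covering of $\HH$ has one sheet.

The description of minimal surfaces in $\HH\times\R$ by the sinh-Gordon equation is known \cite{hst}, \cite{hr}. So is the idea of producing a harmonic map to $\HH$ by solving this equation with a prescribed Hopf differential \cite{w}, \cite{httw}. Studying an end through the curvature of its horizontal sections is an idea of \cite{hr} and \cite{hnst}. Recently Li, Liu and Xu \cite{llx} constructed harmonic maps from punctured surfaces to $\HH$ with prescribed asymptotics, and showed that the projections of the known horizontal catenoids are among them. What we add is the use of the Jorge--Meeks data as both ansatz and barrier, and the resulting elementary proof of existence and embeddedness.

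\section{Preliminaries}

\noindent We use the hyperboloid model $\HH\subset\R^{2,1}$, with Lorentz product $\langle\cdot,\cdot\rangle$. A conformal immersion $(F,h)$ into $\HH\times\R$ is minimal if and only if it is harmonic, that is, $\Delta h=0$ and $\Delta F$ is a multiple of $F$. A \emph{vertical plane} is a product $\Gamma\times\R$, where $\Gamma$ is a complete geodesic. An end is \emph{asymptotic} to it if, outside a compact set, the end is the normal graph over $\Gamma\times\R$ of a function which tends to zero at infinity.

Besides the maximum principle and interior estimates for the Laplacian \cite{gt}, we need two textbook existence theorems.

\begin{thm}[Monotone Dirichlet problem, {\cite[Chapter 14, \S1]{t}}]\label{dir}
Let $\Omega$ be a compact connected Riemannian surface with nonempty smooth boundary, and let $f\in C^\infty(\Omega\times\R)$ satisfy $\partial f/\partial u\geq0$. Then $\Delta u=f(\cdot,u)$ has a unique smooth solution with any given smooth boundary values.
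\end{thm}

By the maximum principle, two solutions of such an equation which are ordered on the boundary of a compact subdomain are also ordered inside it.

\begin{thm}[Frobenius theorem for moving frames, see \cite{g}]\label{frob}
Let $\alpha_1,\alpha_2,\theta$ be smooth $1$-forms on a simply connected surface $U$ such that
\begin{equation}\label{int}
d\alpha_1=\theta\wedge\alpha_2,\qquad d\alpha_2=-\theta\wedge\alpha_1,\qquad d\theta=\alpha_1\wedge\alpha_2 .
\end{equation}
Then there are a smooth map $F:U\to\HH$ and a smooth orthonormal frame $e_1,e_2$ of $T_F\HH$ with
\begin{equation}\label{frame}
dF=\alpha_1e_1+\alpha_2e_2,\qquad de_1=\alpha_1F+\theta e_2,\qquad de_2=\alpha_2F-\theta e_1 .
\end{equation}
Two solutions of \eqref{frame} on a connected open set coincide if they agree at one point.
\end{thm}

The next lemma is well known (compare \cite[Lemma 2.5]{l}), and the one after it is a standard covering argument. We include their proofs.

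\begin{lem}\label{curve}
Let $\gamma:\R\to\HH$ be a unit speed curve with geodesic curvature $|\kappa|\leq\varepsilon<1$. Then $\gamma$ is a proper embedding. It stays within distance $\artanh\varepsilon$ of a geodesic $\Gamma$, and runs from one ideal endpoint of $\Gamma$ to the other.
\end{lem}

\begin{proof}
We have $\gamma''=\gamma+\kappa n$, where $n$ is the unit normal. For $b\in\R^{2,1}$ the function $f=\langle\gamma,b\rangle$ satisfies $\langle n,b\rangle^2=\langle b,b\rangle+f^2-f'^2$. Hence
$$f''\geq f-\varepsilon\sqrt{\langle b,b\rangle+f^2}.$$
For $b=-\gamma(s_0)$ we have $f=\cosh\dist(\gamma,\gamma(s_0))$ and $f''\geq(1-\varepsilon)f$. Since $f(s_0)=1$ and $f'(s_0)=0$, Sturm comparison gives
\begin{equation}\label{qg}
\dist(\gamma(s),\gamma(s_0))\geq\sqrt{1-\varepsilon}\,|s-s_0| .
\end{equation}
So $\gamma$ is a proper embedding.

Now let $b$ be either unit normal of the geodesic $\Gamma_T$ through $\gamma(-T)$ and $\gamma(T)$. Then $f=\sinh\rho$, where $\rho$ is the signed distance to $\Gamma_T$. At a positive maximum of $f$ in $[-T,T]$ we get $0\geq\sinh\rho-\varepsilon\cosh\rho$. So $\gamma([-T,T])$ is within $\artanh\varepsilon$ of $\Gamma_T$. Take for $\Gamma$ a subsequential limit of $\Gamma_T$ as $T\to\infty$. By \eqref{qg} the two ends of $\gamma$ tend to different endpoints of $\Gamma$.
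\end{proof}

\begin{lem}\label{cover}
Let $S$ be a connected surface whose boundary consists of finitely many lines. Let $F:S\to\HH$ be a proper $C^1$ map whose differential is invertible at every point, boundary included. If $F$ is injective on each boundary line, then $F$ is injective.
\end{lem}

\begin{proof}
For each boundary line $\ell$, the properly embedded curve $F(\ell)$ divides $\HH$ into two closed regions. Near $\ell$, the surface $S$ is mapped to one side of this curve. Let $H_\ell$ be the closed region on the other side, and attach it to $S$ along $\ell$ by means of $F$. We obtain a connected surface without boundary. Extend $F$ to it by the inclusions $H_\ell\subset\HH$. The extension is a proper local homeomorphism, hence a covering of $\HH$, hence a homeomorphism.
\end{proof}

The proof also shows that the regions $H_\ell$ are pairwise disjoint in $\HH$.

\section{Complete immersed minimal surface}

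\noindent Fix an integer $k\geq2$ and a number $c>0$, and put $a=(k-1)/k$. Define
$$M=(\C\cup\{\infty\})\setminus\{z^k=1\},\qquad w=x+iy=c\,\frac{1+z^k}{1-z^k},$$
$$\omega_0=-(k-1)\log|z|=a\log\Big|\frac{w+c}{w-c}\Big| .$$
Up to scale, $x$ is the height function of the Jorge--Meeks $k$-noid, and $e^{-\omega_0}$ is the modulus of its Gauss map $z^{k-1}$.

The map $w:M\to\C$ is proper of degree $k$. It is branched only at $z=0$ and $z=\infty$, which are the only points over $c$ and $-c$. Elsewhere we use $(x,y)$ as local coordinates, and $\Delta$, $\nabla$ refer to them. Since $dw=2ckz^{k-1}(1-z^k)^{-2}dz$, both forms $z^{\pm(k-1)}dw$ are holomorphic on all of $M$.

The set $\{x>0\}$ is the open unit disk. The set $\{|w|>c\}$ consists of $k$ punctured disks $E_1,\dots,E_k$, on each of which $w$ is a global coordinate. For $R>c$, the set $M_R=\{|w|\leq R\}$ is a sphere with $k$ disks removed. Finally, the commuting reflections $\sigma$ and $\tau_j$,
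$$\sigma(z)=1/\bar z,\qquad \tau_j(z)=e^{2\pi ij/k}\bar z\quad(j=1,\dots,k),$$
act on $(x,y)$ by $(-x,y)$ and $(x,-y)$, respectively.

\begin{lem}\label{pde}
There is $v\in C^\infty(M)$ such that $\omega=\omega_0-v$ satisfies $\omega\circ\sigma=-\omega$, $\omega\circ\tau_j=\omega$ and
\begin{align}
\Delta\omega&=\sinh\omega\cosh\omega&&\text{on }M\setminus\{0,\infty\},\label{sg}\\
0<\omega&\leq\omega_0&&\text{for }0<|z|<1.\label{bar}
\end{align}
Moreover, for some constant $C$,
\begin{align}
0<\omega_x&\leq\frac{2ac}{c^2+y^2}&&\text{on }\{x=0\},\label{neck}\\
|\omega|+|\nabla\omega|&\leq C/|w|&&\text{on }\{|w|\geq c+2\}.\label{decay}
\end{align}
\end{lem}

\begin{proof}
Let $g_0$ be the round metric of the sphere and $\Delta_0$ its Laplacian. Write $|z^{\mp(k-1)}dw|^2=4p_\pm g_0$. The functions $p_\pm\geq0$ are smooth on $M$, and \eqref{sg} is equivalent to
\begin{equation}\label{veq}
\Delta_0v=p_-e^{2v}-p_+e^{-2v}.
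\end{equation}
The right side is nondecreasing in $v$. By Theorem \ref{dir}, there is a solution $v_R$ on $M_R$ with $v_R=\omega_0$ on $\partial M_R$. Since $\sigma$ exchanges $p_+$ and $p_-$, and $\tau_j$ preserves them, uniqueness gives $v_R\circ\sigma=-v_R$ and $v_R\circ\tau_j=v_R$.

So $\omega_R=\omega_0-v_R$ vanishes on the whole boundary of $M_R^+=M_R\cap\{x\geq0\}$. It tends to $+\infty$ at $z=0$, and by \eqref{sg} it has no negative interior minimum. Hence $\omega_R\geq0$ on $M_R^+$. It follows that $v_R$ is superharmonic there. Its boundary values $\omega_0$ are nonnegative, so $v_R\geq0$ on $M_R^+$.

If $R'>R$, then $v_{R'}\leq\omega_0=v_R$ on $\partial M_R^+$, and therefore $0\leq v_{R'}\leq v_R$ on $M_R^+$. By monotonicity, oddness and interior estimates, $v_R$ converges smoothly on compact sets to a solution $v$ of \eqref{veq} on $M$. It has the same symmetries, and $0\leq\omega\leq\omega_0$ in the disk.

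The strong maximum principle and Hopf's boundary lemma give the strict inequalities in \eqref{bar} and \eqref{neck}. On $\{x=0\}$ we have $\omega=\omega_0=0$, so $\omega_x\leq(\omega_0)_x=2ac/(c^2+y^2)$ there. Finally $|\omega|\leq|\omega_0|=O(1/|w|)$, and so $\Delta\omega=O(1/|w|)$. The gradient estimate on unit disks of the $w$-plane yields \eqref{decay}.
\end{proof}

\begin{thm}\label{imm}
There is a smooth map $F:M\to\HH$, with $F\circ\sigma=F$, such that $X=(F,x):M\to\HH\times\R$ is a complete conformal minimal immersion of total curvature $-4(k-1)\pi$. The map $F$ is a local diffeomorphism on the open unit disk. The surface $X(M)$ is symmetric about $\HH\times\{0\}$ and about $k$ vertical planes which meet along a line at angles $\pi/k$.
\end{thm}

\begin{proof}
On $M\setminus\{0,\infty\}$ put
\begin{equation}\label{forms}
\alpha_1=\sinh\omega\,dx,\qquad\alpha_2=\cosh\omega\,dy,\qquad\theta=*d\omega=\omega_x\,dy-\omega_y\,dx .
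\end{equation}
The first two equations of \eqref{int} hold identically, and the third is \eqref{sg}.

To pass through $z=0$ we rotate the frame by $\psi=(k-1)\arg z$. Both $e^{i\psi}$ and $d\psi$ are single valued. The substitution
$$\tilde e_1+i\tilde e_2=e^{-i\psi}(e_1+ie_2),\qquad\tilde\alpha_1+i\tilde\alpha_2=e^{-i\psi}(\alpha_1+i\alpha_2),\qquad\tilde\theta=\theta+d\psi$$
preserves \eqref{int} and \eqref{frame}. Since $\alpha_1+i\alpha_2=\frac12(e^\omega dw-e^{-\omega}d\bar w)$ and $*d\omega_0=-d\psi$, we find
$$\tilde\alpha_1+i\tilde\alpha_2=\tfrac12\Big(e^{-v}z^{1-k}dw-e^{v}\,\overline{z^{k-1}dw}\Big),\qquad\tilde\theta=-*dv .$$
(For $v=0$, the first expression is the horizontal part of the Weierstrass formula for the Euclidean $k$-noid.) These forms are smooth at $z=0$, where $\tilde\alpha_1+i\tilde\alpha_2=cke^{-v(0)}dz$.

Apply Theorem \ref{frob} to them on the star-shaped domain $U=\C\setminus\{z^k\in[1,\infty)\}$, and rotate back. We obtain a smooth map $F:U\to\HH$, with $dF_0$ conformal and invertible, and a frame $e_1,e_2$ on $U\setminus\{0\}$ solving \eqref{frame} for the forms \eqref{forms}.

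We have $U\cup\sigma(U)=M$, and $U\cap\sigma(U)$ consists of $k$ open sectors, each crossed by the unit circle. The forms \eqref{forms} are $\sigma$-invariant because $\omega$ is odd. So in each sector $(F,e_1,e_2)$ and $(F,e_1,e_2)\circ\sigma$ solve the same system and agree on the circle. Hence they coincide. Thus $F$ extends to a smooth $\sigma$-invariant map on $M$, and \eqref{frame} holds on $M\setminus\{0,\infty\}$.

By \eqref{frame},
\begin{equation}\label{dF}
F_x=\sinh\omega\,e_1,\qquad F_y=\cosh\omega\,e_2,\qquad F_{xx}+F_{yy}=\cosh(2\omega)\,F .
\end{equation}
So $X=(F,x)$ is harmonic and induces the conformal metric $\cosh^2\omega\,|dw|^2$. It is an immersion at $0$ and $\infty$ too, since $dF_0$ is invertible. Hence $X$ is a conformal minimal immersion. It is complete because its metric is at least $|dw|^2$ and $w$ is proper.

The identity $X\circ\sigma=(F,-x)$ is the symmetry about $\HH\times\{0\}$. On the open unit disk, $F$ is a local diffeomorphism by \eqref{bar} and \eqref{dF}. It pulls back the hyperbolic metric to the $\tau_j$-invariant metric $\alpha_1^2+\alpha_2^2$. Two local isometries from a connected surface to $\HH$ differ by an isometry of $\HH$, so $F\circ\tau_j=T_j\circ F$ for some isometry $T_j$. By continuity and $\sigma$-invariance this holds on $M$. Since $dF_0$ is conformal, $T_1,\dots,T_k$ are the reflections in $k$ geodesics through $F(0)$ at angles $\pi/k$. As $x\circ\tau_j=x$, this gives the vertical planes of symmetry.

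Finally, by \eqref{decay}, each of the $k$ boundary circles of $M_R$ has total geodesic curvature
$$\int_{|w|=R}\Big(\frac1R+\tanh\omega\,\frac{\partial\omega}{\partial|w|}\Big)|dw|=2\pi+O(1/R).$$
The Gauss--Bonnet formula gives $\int_{M_R}K\,dA=2\pi(2-k)-2\pi k+O(1/R)$. Since $K\leq0$ by the Gauss equation, letting $R\to\infty$ gives $\int_MK\,dA=-4(k-1)\pi$.
\end{proof}

\section{Complete embedded minimal surface}

\begin{thm}\label{main}
Let $k\geq2$ be an integer and let $c\geq2$. Then $\Sigma(k)=X(M)$ is a nonsimply connected, complete, properly embedded minimal surface in $\HH\times\R$ with these properties:
\begin{itemize}
\item[(1)] its total curvature is $-4(k-1)\pi$;
\item[(2)] it is conformally a sphere with $k$ punctures;
\item[(3)] it has $k$ vertical planes of symmetry and a horizontal one;
\item[(4)] its ends are asymptotic to $k$ pairwise disjoint vertical planes.
\end{itemize}
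Different values of $c$ give noncongruent surfaces.
\end{thm}

\begin{proof}
By Theorem \ref{imm}, we only have to prove that $X$ is a proper embedding, that (4) holds, and that $\Sigma(k)$ determines $c$. By \eqref{frame}, a level curve $y\mapsto F(x,y)$ has speed $\cosh\omega\geq1$ and geodesic curvature
\begin{equation}\label{kappa}
|\kappa|=|\omega_x|/\cosh\omega .
\end{equation}

\emph{The ends.} Fix an end $E_j$, with its coordinates $(x,y)$, and put $x_0=\max\{c+2,2C\}$. For $x\geq x_0$, the level curve $\gamma_x=F(x,\cdot)$ has $|\kappa|\leq C/x<1$ by \eqref{decay}. By Lemma \ref{curve} it is properly embedded, and it stays within $\artanh(C/x)$ of a geodesic with the same ideal endpoints. On the other hand, \eqref{dF} and \eqref{decay} give
\begin{equation}\label{close}
\dist(F(x,y),F(x',y))\leq|x-x'|\sinh(C/|y|)\qquad\text{for }|y|\geq c+2 .
\end{equation}
So these geodesics are all the same geodesic $\Gamma_j$, and $F(x,y)$ tends to its endpoints as $y\to\pm\infty$, uniformly for bounded $x$. Consequently $F$ is proper on each set $\{|x|\leq R\}\subset M$, and $X$ is proper.

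Let $R\geq x_0$, and recall that $F$ is even in $x$. The distance from $F(x,y)$ to $\Gamma_j$ is at most $\artanh(C/R)$ if $|x|\geq R$. If $|x|\leq R$ and $|y|\geq c+2$, it is at most $\artanh(C/R)+2R\sinh(C/|y|)$, by \eqref{close}. As $R$ is arbitrary, this distance tends to $0$ as $|w|\to\infty$.

Write $F=(s,\rho)$ in Fermi coordinates, where $s$ is arclength along $\Gamma_j$ and $\rho$ is the signed distance to $\Gamma_j$. The function $\sinh\rho$ is a linear function of $F$, so it solves $\Delta f=\cosh(2\omega)f$ by \eqref{dF}. Since $\rho\to0$, the gradient estimate gives $\nabla\rho\to0$. Then $\rho_y^2+s_y^2\cosh^2\rho=\cosh^2\omega$ shows that $s_y\to1$ as $|w|\to\infty$, for a suitable orientation of $\Gamma_j$. Hence $(x,y)\mapsto(s,x)$ maps the exterior of a large rectangle diffeomorphically onto the complement of a compact set in $\Gamma_j\times\R$. So $E_j$ is asymptotic to $\Gamma_j\times\R$.

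\emph{Embeddedness.} For $R\geq x_0$ we apply Lemma \ref{cover} to $S_R=\{0\leq x\leq R\}\subset M$. This surface is connected, since any of its points is joined to $z=0$ by a lift of the straight segment from $w$ to $c$. Its boundary consists of $k$ lines at $x=0$ and $k$ lines at $x=R$. We have seen that $F$ is proper on $S_R$, and that $dF$ is invertible where $x>0$. Near $x=0$ we use $(x^2,y)$ as coordinates on $S_R$. Then
$$\frac{\partial F}{\partial(x^2)}=\frac{\sinh\omega}{2x}\,e_1$$
extends continuously to $x=0$, with value $\frac12\omega_xe_1\neq0$ by \eqref{neck}. So $F$ is $C^1$ with invertible differential up to the boundary.

The curves at $x=R$ are embedded, as shown above. The curves at $x=0$ have $|\kappa|\leq2a/c<1$ by \eqref{neck} and \eqref{kappa}, so they are embedded by Lemma \ref{curve}. This is the only place where we use $c\geq2$. By Lemma \ref{cover}, $F$ is injective on every $S_R$, hence on $\{x\geq0\}$. By symmetry it is injective on $\{x\leq0\}$. Therefore $X=(F,x)$ is injective, and so it is a proper embedding.

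Now fix $R\geq x_0$, and let $H_j$ be the region attached to the line $E_j\cap\{x=R\}$ in the proof of Lemma \ref{cover}. The connected set $F(E_j\cap\{x>R\})$ meets $H_j$ and, by injectivity, misses $\partial H_j$. So it lies in $H_j$, and so does $\Gamma_j=\lim_{x\to\infty}\gamma_x$. The regions $H_j$ are pairwise disjoint, which completes the proof of (4).

Finally, the tangent plane is horizontal only where $dw=0$. This happens at two points, of heights $c$ and $-c$. So $\Sigma(k)$ determines $c$.
\end{proof}

\begin{rem}\upshape
The bound $c\geq2$ was chosen for brevity. The proof shows that, for any $c>0$, Theorem \ref{main} holds as soon as the curves at $x=0$ are simple. Each of them has total curvature $\Theta=\int_\R\omega_x(0,y)\,dy$. By the Gauss--Bonnet formula, a simple loop in $\HH$ with one corner has total absolute curvature greater than $\pi$. So it suffices that $\Theta\leq\pi$. This condition plays the role of the convexity assumption on the Jenkins--Serrin domain in \cite{p} and \cite{mr}.

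To estimate $\Theta$, note that $\omega$ is invariant under $z\mapsto e^{2\pi i/k}z$, so it is a function of $w$. Apply Green's identity to $\omega$ and $e^{-x}$ on the half-plane $\{x>0\}$ punctured at $c$. The puncture contributes $2\pi ae^{-c}$, and infinity contributes nothing by \eqref{decay}. Hence
$$2\pi ae^{-c}-\Theta=\int_{\{x>0\}}e^{-x}(\sinh\omega\cosh\omega-\omega)\,dx\,dy\geq0 .$$
So Theorem \ref{main} holds for every $c>0$ with $c\geq\log(2-2/k)$. In particular, for $k=2$ it holds for all $c>0$.
\end{rem}

\end{document}
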